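\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bc}{\boldsymbol c}

\title{Recurring Auctions with Costly Entry:\\ Optimality and the Exact Scope of Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Deng and Zhou (2023) show that when informed buyers pay to enter, auctioning an unsold item again beats the symmetric equilibrium of a single-round auction. This paper strengthens the comparison, for both efficiency and revenue. First, a recurring auction is optimal among all symmetric dynamic mechanisms with the same deadline. Second, symmetry is dropped. For any number of buyers, number of rounds, and bound on impatience, I find the exact bound on the density of values that guarantees that a recurring auction beats every equilibrium of every single-round mechanism. Third, with $N$ patient buyers, a density bound and a fixed number of rounds suffice to beat all mechanisms lasting $N-1$ periods, but not all mechanisms lasting $N$ periods.

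\medskip\noindent\textbf{Keywords:} recurring auctions, costly entry, asymmetric equilibria, mechanism design.

\noindent\textbf{JEL Classification Codes:} D44, D82.
\end{abstract}

\section{Introduction}

A house or a painting that attracts no bid is usually offered again. Deng and Zhou (2023) explain why this helps when entry is costly. A failed auction tells buyers that their rivals are weak, so buyers sort their entry over time and fewer entry costs are wasted. Their Theorems 1 and 2 state that a well-designed recurring auction yields strictly more surplus, or strictly more profit, than the \emph{symmetric} equilibrium of any single-round auction.

Two questions remain. The first is whether a seller with several periods could do better with some other procedure. The second concerns symmetry. With costly entry, the best single-round mechanism can be asymmetric, because favoring one buyer also saves entry costs (Stegeman, 1996; Celik and Yilankaya, 2009; Lu, 2009). Deng and Zhou compute three examples in which a recurring auction beats the asymmetric optimum as well, but they give no general result. This paper answers both questions in their model, with regular values when the objective is profit.

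The answer to the first question is no, as long as buyers are treated alike until somebody enters. For every deadline and discount factor, the best recurring auction is optimal among all such mechanisms, and it strictly beats all those with an earlier deadline (Theorem \ref{thm:sym}).

The answer to the second question is the main result. Dominance over asymmetric mechanisms can fail, and I determine exactly when it is guaranteed. Let $\gamma$ bound the entry cost times the density of values. Let $\eta$ bound one period's interest on the highest value, measured in entry costs. I give an explicit number $\gamma^*(N,T,\eta)$ such that, with $N$ buyers, the best $T$-period recurring auction strictly beats every single-round mechanism, in all environments obeying the two bounds, \emph{if and only if} $\gamma\le\gamma^*$ (Theorem \ref{thm:main}). The same number applies to profit, with virtual values in place of values. For two buyers and $T\ge3$, it tends to $T/6$ as $\eta\to0$.

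The benchmark can be enlarged further if buyers are patient. A number of rounds depending only on $N$ and $\gamma$ is enough to beat every mechanism that lasts fewer than $N$ periods. No such number exists for mechanisms that last $N$ periods (Theorem \ref{thm:long}).

This paper contributes to the literature on auctions with informed and costly entry, which starts with Samuelson (1985). Stegeman (1996), Celik and Yilankaya (2009), and Lu (2009) reduce the single-round design problem to a choice of entry cutoffs, and I use their reduction. They and Tan and Yilankaya (2006) also study when optimal or equilibrium cutoffs are symmetric. From Deng and Zhou (2023) I take the model, the equilibrium, and the idea of optimizing over entry thresholds. Their Theorems 3 and 4 give first-order conditions for the best thresholds within the class of recurring auctions. The treatment of profit follows Myerson (1981).

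Other work studies how timing saves on participation. McAdams (2015) considers a second-price auction with several rounds of costly bidding. Bulow and Klemperer (2009) compare an auction with sequential entry by uninformed buyers. Kleinberg, Waggoner, and Weyl (2016) show that a descending price coordinates costly inspection. In Cr\'emer, Spiegel, and Zheng (2007) and in Lee and Li (2024), the seller pays to contact buyers, so those contacted are not selected on their values. Gonczarowski et al.\ (2024) study revenue when participation costs are private.

Section \ref{sec:model} sets out the model, Section \ref{sec:results} gives examples and results, and Section \ref{sec:conclusion} concludes. Appendix \ref{app} contains the proofs.

\section{Model}\label{sec:model}

A seller owns one item, worth $v_s$ to her. There are $N\ge2$ risk-neutral potential buyers. Their private values are independent draws from a distribution $F$ on $[\underline v,\overline v]$, whose density $f$ is continuous and is positive on $(\underline v,\overline v]$. A buyer who knows his value may enter by paying a one-time cost $K>0$, where $v_s<\overline v-K$. Everyone discounts by $\delta\in(0,1)$, and selling in period $t$ costs the seller $\delta^{t-1}v_s$.

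In a \emph{$T$-period recurring auction}, the seller commits to reserve prices $r_1,\dots,r_T$. She holds an English auction in each period until the item is sold or period $T$ has passed.

A general \emph{$T$-period mechanism} works as follows. In each period the seller first sends messages, which may be random and private. Buyers who have not yet entered then decide simultaneously whether to do so. Entrants may then communicate with the seller in any way, transfers may be made, and the item may be awarded to an entrant. A buyer who has not entered cannot send messages, make or receive payments, or win. The seller commits to the rules, and buyers play a Bayes--Nash equilibrium, possibly mixed. From now on, ``mechanism'' means the rules together with an equilibrium. A \emph{single-round mechanism} has $T=1$.

\begin{definition}
A mechanism is \emph{symmetric} if, as long as nobody has entered, all buyers receive the same messages and use the same entry strategy.
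\end{definition}

Nothing is restricted after the first entry. For instance, the seller may keep an entrant waiting while she invites selected rivals.

The objective is either efficiency or profit. A mechanism's \emph{payoff} is, respectively, its expected total surplus net of $v_s$ or the seller's expected profit, divided by $K$. Let $\varphi(v)=v$ for efficiency and $\varphi(v)=v-[1-F(v)]/f(v)$ for profit.

\begin{assumption}[Regularity]
When the objective is profit, $\varphi$ is strictly increasing.
\end{assumption}

Buyer $n$'s quantile $x_n=F(v_n)$ is uniform on $[0,1]$. Define
\[
h(q):=\frac{\varphi(F^{-1}(q))-v_s}{K},\qquad V:=h(1)=\frac{\overline v-v_s}{K}>1,\qquad h^+:=\max\{h,0\},
\]
where $h(0)\ge-\infty$ is understood as a limit. The function $h$ is strictly increasing and integrable, and it is continuous on $(0,1]$. The two objectives differ only through $h$.

\section{Illustrative Examples and Analysis}\label{sec:results}

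\subsection{Illustrative Examples}

Both examples concern efficiency, with $N=2$, $v_s=0$, $K=0.3$, and $\delta=0.97$.

\begin{example}\label{ex:wide}
Values are uniform on $[1,2]$.
\end{example}

This example is due to Stegeman (1996). Deng and Zhou (2023) report a surplus of $1.22$ for the best single-round mechanism, which is asymmetric, and $1.26$ for the best 3-period recurring auction. Theorem \ref{thm:main} will show that three periods win for \emph{every} distribution with $f\le1$ and $\overline v\le2$.

\begin{example}\label{ex:narrow}
Values are uniform on $[1.1,1.2]$.
\end{example}

A single-round auction with no reserve price now has an equilibrium in which one buyer always enters and the other never does. Its surplus is $0.85$. The symmetric equilibrium of a recurring auction never yields more than $0.83$, whatever the deadline. This follows by induction on the number of periods. If each buyer stays out of the first auction with probability $y$, the surplus is at most
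\[
1.2(1-y^2)-0.6(1-y)+0.97\cdot0.83\,y^2<0.83 .
\]

The examples display two ways to save entry costs. Favoring one buyer risks giving the item to the wrong person, which matters little when values are close together. Sorting over time selects the right person, but it causes delay and some simultaneous entry.

\subsection{Optimality among Symmetric Mechanisms}

Let $\sigma$ be the period of sale and $t_n$ the period in which buyer $n$ enters.

\begin{lemma}\label{lem:account}
The payoff of any mechanism is at most
\begin{equation}\label{eq:account}
\E\sum_{n=1}^N\Big[\delta^{\sigma-1}h(x_n)\one\{n\text{ wins}\}-\delta^{t_n-1}\one\{n\text{ enters}\}\Big].
\end{equation}
Equality always holds for efficiency. It holds for profit if each buyer gets zero utility at value $\underline v$.
\end{lemma}

For quantile thresholds $1=q_0\ge q_1\ge\dots\ge q_T\ge0$, define
\begin{equation}\label{eq:W}
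W(\bq):=\sum_{t=1}^T\delta^{t-1}\left[\int_{q_t}^{q_{t-1}}h(q)\,dq^N-Nq_{t-1}^{N-1}(q_{t-1}-q_t)\right],\qquad W_T:=\max_{\bq}W(\bq).
\end{equation}
I use one result from the earlier paper.

\begin{proposition}[Deng and Zhou, 2023, Proposition 1 and Section 3.3]\label{prop:DZ}
For any such thresholds with $q_T>0$, there are reserve prices under which the $T$-period recurring auction has the following symmetric perfect Bayesian equilibrium. If the item is still unsold, buyer $n$ enters in the first period $t$ with $x_n>q_t$, and he then bids truthfully.
\end{proposition}

By Lemma \ref{lem:account}, this equilibrium has payoff $W(\bq)$. Recurring auctions are evaluated at this equilibrium throughout.

\begin{theorem}[Optimality among Symmetric Mechanisms]\label{thm:sym}
For either objective and every $T\ge1$, a $T$-period recurring auction attains $W_T$, and no symmetric $T$-period mechanism has a higher payoff. Moreover, $W_{T+1}>W_T$.
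\end{theorem}

Under regularity, the dominance theorems of Deng and Zhou correspond to the inequality $W_2>W_1$. Theorem \ref{thm:sym} also shows that their optimal reserve prices solve the full symmetric design problem. The reason is that any symmetric mechanism fixes the probability that a buyer starts the entry process in each period. A recurring auction can match these probabilities, fill the early periods with the highest values, and sell at once.

\subsection{Dominance over All Single-round Mechanisms}

Example \ref{ex:narrow} shows that some dispersion is needed once symmetry is dropped. Patience is needed too, since $W_T\to W_1$ as $\delta\to0$.

\begin{definition}
An environment is \emph{$\gamma$-dispersed} if $h(q')-h(q)\ge(q'-q)/\gamma$ whenever $q'>q$. It is \emph{$\eta$-patient} if $(\overline v-v_s)\ln(1/\delta)\le\eta K$.
\end{definition}

For efficiency, $\gamma$-dispersion says that $Kf\le\gamma$. For profit it is the same bound on the density of the virtual value, and it follows from $Kf\le\gamma$ when the hazard rate is increasing.

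Define
\begin{equation}\label{eq:y}
y_1=0,\qquad y_{t+1}=\big[\eta+N-(N-1)y_t\big]^{-1/(N-1)},
\end{equation}
and
\begin{equation}\label{eq:gamma}
\gamma^*(N,T,\eta):=
\begin{cases}
\dfrac12\left(\dfrac{N+1}{N}\,y_T\right)^N,&\text{if }y_T\le\dfrac N{N+1},\\[2ex]
\dfrac1{2(N+1)(1-y_T)},&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}[Exact Dominance Frontier]\label{thm:main}
Fix $N\ge2$, $T\ge2$, $\gamma>0$, $\eta>0$, and either objective.
\begin{enumerate}
\item[(i)] If $\gamma\le\gamma^*(N,T,\eta)$, then in every $\gamma$-dispersed and $\eta$-patient environment, the best $T$-period recurring auction has a strictly higher payoff than every single-round mechanism, symmetric or not.
\item[(ii)] If $\gamma>\gamma^*(N,T,\eta)$, then there is a $\gamma$-dispersed and $\eta$-patient environment, with uniform values, in which a single-round mechanism has a strictly higher payoff than every symmetric $T$-period mechanism.
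\end{enumerate}
\end{theorem}

The formula comes from the limit in which values are uniform and large relative to $K$, so that the item should almost always be sold. Measure costs relative to giving the item to the strongest buyer immediately and for free. A recurring auction then costs $N-(N-1)y_T$ in entry and delay. A single-round mechanism in which one buyer always enters and the others use the quantile cutoff $p$ costs
\[
N-(N-1)\left[p-\frac{p^{N+1}}{2(N+1)\gamma}\right]
\]
in entry and misallocation. The first cost is at most the second for every $p$ exactly when $\gamma\le\gamma^*$.

The substance of the theorem is that no other environment is worse for the recurring auction. The proof starts from the best single-round cutoffs and builds a recurring auction with the same probability of sale. After a common term is removed, the single-round cost is bounded below, and the recurring cost is bounded above, by their values in the limit case multiplied by the same factor.

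\begin{table}[ht]
\centering
\caption{The Frontier $\gamma^*(N,T,\eta)$.}\label{tab}
\begin{tabular}{llcccc}
\toprule
&&$T=2$&$T=3$&$T=5$&$T\to\infty$\\
\midrule
$N=2$&$\eta\to0$&0.28&0.50&0.83&$\infty$\\
&$\eta=0.2$&0.23&0.37&0.45&0.46\\
$N=10$&$\eta\to0$&0.10&0.38&0.81&$\infty$\\
&$\eta=0.2$&0.10&0.35&0.61&0.77\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab} reports some values. In Example \ref{ex:wide} we may take $\gamma=0.3$ and $\eta=0.21$, and $\gamma^*(2,3,0.21)>0.36$. This proves the claim made there.

The frontier rises with $T$ and falls with $\eta$. At $\eta=0$, the sequence $\epsilon_t=1-y_t$ decreases to zero and obeys $\epsilon_{t+1}=\epsilon_t-\frac N2\epsilon_t^2+O(\epsilon_t^3)$. Hence $\gamma^*\sim NT/[4(N+1)]$, and any density bound can be met with enough rounds and enough patience. For $N=2$ and $\eta=0$ we have $y_T=1-1/T$, which gives $\gamma^*=T/6$ for $T\ge3$. When $\eta>0$, however, $y_T\le(1+\eta)^{-1/(N-1)}$, so the frontier stays bounded however many rounds are added.

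\subsection{Dominance over Longer Mechanisms}

The last result lets the competing mechanism be both asymmetric and dynamic.

\begin{theorem}[Longest Dominated Horizon]\label{thm:long}
Fix $N\ge2$, $\gamma>0$, and either objective.
\begin{enumerate}
\item[(i)] Let $T\ge64N^5\max\{N,\gamma\}$. In every $\gamma$-dispersed environment, for all $\delta$ close enough to $1$, the best $T$-period recurring auction has a strictly higher payoff than every $(N-1)$-period mechanism.
\item[(ii)] For every $T$ there is a $\gamma$-dispersed environment in which, for all $\delta$ close enough to $1$, an $N$-period mechanism has a strictly higher payoff than every symmetric $T$-period mechanism.
\end{enumerate}
\end{theorem}

With fewer periods than buyers, a seller must either neglect a buyer or invite two at the same time. With $N$ periods she can approach them one by one, which is nearly first best when few buyers value the item above $v_s+K$. In particular, with two buyers, ``single-round'' in Theorem \ref{thm:main}(i) cannot be replaced by ``2-period'' for any $T$, $\gamma$, and $\eta$.

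\section{Conclusion}\label{sec:conclusion}

Recurring auctions are optimal among symmetric mechanisms when informed buyers pay to enter. Their advantage over asymmetric single-round mechanisms depends on dispersion and patience, and Theorem \ref{thm:main} gives the exact condition under which it is guaranteed. This is a statement about a class of environments, so a particular environment beyond the frontier may still favor the recurring auction. Against longer mechanisms, the horizon $N-1$ in Theorem \ref{thm:long} is sharp. The number of rounds given there is crude, however, and the required discount factor depends on the environment. The exact frontier for horizons from $2$ to $N-1$ remains open.

\begin{thebibliography}{99}
\bibitem{} Bulow, J., and P. Klemperer (2009). Why do sellers (usually) prefer auctions? \emph{American Economic Review} 99, 1544--1575.
\bibitem{} Celik, G., and O. Yilankaya (2009). Optimal auctions with simultaneous and costly participation. \emph{B.E. Journal of Theoretical Economics} 9(1).
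\bibitem{} Cr\'emer, J., Y. Spiegel, and C. Z. Zheng (2007). Optimal search auctions. \emph{Journal of Economic Theory} 134, 226--248.
\bibitem{} Deng, S., and Q. Zhou (2023). Recurring auctions with costly entry: Theory and evidence. arXiv:2306.17355, revised version.
\bibitem{} Gonczarowski, Y. A., N. Immorlica, Y. Li, and B. Lucier (2024). Revenue maximization for buyers with costly participation. \emph{SODA}; arXiv:2103.03980.
\bibitem{} Kleinberg, R., B. Waggoner, and E. G. Weyl (2016). Descending price optimally coordinates search. arXiv:1603.07682.
\bibitem{} Lee, J., and D. Z. Li (2024). Optimal search auctions with a deadline. Working paper.
\bibitem{} Lu, J. (2009). Auction design with opportunity cost. \emph{Economic Theory} 38, 73--103.
\bibitem{} McAdams, D. (2015). On the benefits of dynamic bidding when participation is costly. \emph{Journal of Economic Theory} 157, 959--972.
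\bibitem{} Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\bibitem{} Samuelson, W. F. (1985). Competitive bidding with entry costs. \emph{Economics Letters} 17, 53--57.
\bibitem{} Stegeman, M. (1996). Participation costs and efficient auctions. \emph{Journal of Economic Theory} 71, 228--259.
\bibitem{} Tan, G., and O. Yilankaya (2006). Equilibria in second price auctions with participation costs. \emph{Journal of Economic Theory} 130, 205--219.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The following notation is used throughout. Let $\omega$ collect the seller's randomization. Until someone enters she has heard nothing, so her messages depend on $\omega$ alone. Let $\tau_n$ be the period in which buyer $n$ would enter if nobody entered before him, with $\tau_n=\infty$ if he would never enter. Given $\omega$, the pairs $(x_n,\tau_n)$ are independent and each $x_n$ is uniform. In a symmetric mechanism the pairs are also identically distributed. The first entry occurs at $\tau=\min_n\tau_n$, and every buyer with $\tau_n=\tau<\infty$ enters then.

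\begin{proof}[\textbf{Proof of Lemma \ref{lem:account}}]
For efficiency, \eqref{eq:account} is the definition of the payoff. For profit, let $U_n(v)$ be buyer $n$'s interim utility and $X_n(v)$ his discounted probability of winning. A type can imitate any other, so $U_n(v)\ge U_n(v')+(v-v')X_n(v')$. Thus $U_n$ is Lipschitz with derivative $X_n$ almost everywhere, and
\[
\E U_n(v_n)=U_n(\underline v)+\E\left[X_n(v_n)\frac{1-F(v_n)}{f(v_n)}\right].
\]
Profit equals net surplus minus $\sum_n\E U_n(v_n)$. Finally, $U_n(\underline v)\ge0$ because a buyer can stay out.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sym}}]
\emph{Step 1: Attainment and strict monotonicity.} This step also holds for $\delta=1$. The continuous function $W$ has a maximizer $\bq$, and $W_T>0$ because $V>1$. Let $t$ be the last period with $q_t<q_{t-1}$. The derivative of $W$ with respect to the common value $z=q_t=\dots=q_T$ is
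\[
\delta^{t-1}N\big[q_{t-1}^{N-1}-h(z)z^{N-1}\big],
\]
which is positive for small $z>0$. Hence
\begin{equation}\label{eq:last}
q_T>0\qquad\text{and}\qquad h(q_T)=(q_{t-1}/q_T)^{N-1}>1 .
\end{equation}
By Proposition \ref{prop:DZ}, a recurring auction attains $W_T$. Adding a period with threshold $q_T-\epsilon$ raises $W$ by $\delta^TNq_T^{N-1}[h(q_T)-1]\epsilon+o(\epsilon)$. So $W_{T+1}>W_T$.

\emph{Step 2: The upper bound.} Take a symmetric mechanism and condition on $\omega$. Put $q_t=\Pr(\tau_n>t)$ and $M=h^+(\max_nx_n)$. The expected number of buyers with $\tau_n=\tau=t$ is $Nq_{t-1}^{N-1}(q_{t-1}-q_t)$. No sale occurs before $\tau$. So \eqref{eq:account} is at most
\[
\E\big[\delta^{\tau-1}M\one\{\tau\le T\}\big]-\sum_{t=1}^T\delta^{t-1}Nq_{t-1}^{N-1}(q_{t-1}-q_t).
\]
Write $\delta^{\tau-1}\one\{\tau\le T\}=\sum_ta_t\one\{\tau\le t\}$, where $a_t=\delta^{t-1}-\delta^t$ for $t<T$ and $a_T=\delta^{T-1}$. The event $\{\tau\le t\}$ has probability $1-q_t^N$. Among events of that probability, $\{\max_nx_n>q_t\}$ carries the largest integral of $M$. Therefore
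\[
\E\big[\delta^{\tau-1}M\one\{\tau\le T\}\big]\le\sum_ta_t\int_{q_t}^1h^+\,dq^N=\sum_t\delta^{t-1}\int_{q_t}^{q_{t-1}}h^+\,dq^N .
\]
Let $q^\circ$ be the smallest quantile at which $h\ge0$, and replace each $q_t$ by $\max\{q_t,q^\circ\}$. This leaves the integrals unchanged, weakly lowers each entry term, and lets us write $h$ for $h^+$. The bound is then at most $W_T$. Averaging over $\omega$ completes the proof.
\end{proof}

Three lemmas prepare the proof of Theorem \ref{thm:main}. For $0\le b\le a\le1$, let
\[
g(a,b):=Na^{1-1/N}\big(a^{1/N}-b^{1/N}\big)-(a-b).
\]
This function is homogeneous of degree one. If $u_t=q_t^N$, then the entry term in \eqref{eq:W} equals $(u_{t-1}-u_t)+g(u_{t-1},u_t)$. Thus $g$ is the expected number of entrants beyond the first.

\begin{lemma}\label{lem:compress}
We have $g\ge0$. If $0\le b\le a\le z\le1$ and $\rho\in[0,1]$, then
\[
g\big(\rho z+(1-\rho)a,\ \rho z+(1-\rho)b\big)\le(1-\rho)^2g(a,b).
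\]
\end{lemma}

\begin{proof}
The case $a=b$ is trivial. Otherwise, $g$ and its derivative in $b$ vanish at $b=a$, so Taylor's formula gives
\[
g(a,b)=\frac{N-1}N\,\frac{(a-b)^2}a\int_0^1(1-s)\left[1-s\,\frac{a-b}a\right]^{1/N-2}ds .
\]
The substitution multiplies $a-b$ by $1-\rho$ and weakly raises $a$. It therefore lowers $(a-b)/a$, and with it the integral.
\end{proof}

\begin{lemma}\label{lem:reference}
Let $d_t:=N-(N-1)y_t$. Then $d_t$ is the minimum of
\[
C(\boldsymbol z):=\sum_{s=1}^t\Big\{[1+\eta(s-1)](z_{s-1}-z_s)+g(z_{s-1},z_s)\Big\}
\]
over sequences $1=z_0\ge z_1\ge\dots\ge z_t=0$.
\end{lemma}

\begin{proof}
For $t=1$ the value is $N$. With $t+1$ periods, write $z_1=y^N$. The first term is $N(1-y)$. By homogeneity and induction, the least value of the remaining terms is $y^N(\eta+d_t)$. The convex function $N(1-y)+y^N(\eta+d_t)$ is minimized at $y=y_{t+1}\in(0,1)$, where it equals $d_{t+1}$.
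\end{proof}

\begin{lemma}\label{lem:delay}
Let $H\ge1$, $k\ge1$, $D\ge0$, and $\rho\in[0,1)$, with $\rho H\le k$. Then
\[
(H-1)\big(1-e^{-D/H}\big)\le(1-\rho)D+\rho(k-1).
\]
\end{lemma}

\begin{proof}
Put $s=D/H$. If $s\le\rho$, the left side is at most
\[
(H-1)s=(1-\rho)D+s(\rho H-1)\le(1-\rho)D+\rho(k-1).
\]
Suppose $s>\rho$. The maximum over $s$ of $1-e^{-s}-(1-\rho)s$ is $\rho+(1-\rho)\ln(1-\rho)\le\rho^2$. So the left side is at most
\[
(1-\rho)(D-s)+\rho^2(H-1)\le(1-\rho)(D-\rho)+\rho k-\rho^2=(1-\rho)D+\rho(k-1).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Write $\theta=1/\gamma$. On $(y_T,1]$, the function $p^{N+1}/[2(N+1)(p-y_T)]$ is minimized at $p=\min\{1,(N+1)y_T/N\}$, and its minimum is $\gamma^*$. Hence
\begin{equation}\label{eq:equiv}
\gamma\le\gamma^*\quad\Longleftrightarrow\quad p-y_T\le\frac{\theta p^{N+1}}{2(N+1)}\ \text{ for all }p\in[0,1].
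\end{equation}
Steps 1--4 prove part (i), and Step 5 proves part (ii).

\paragraph{Step 1: The best single-round cutoffs.}
Let $\mu$ be the measure on $[0,1]$ with $\mu[0,q]=h^+(q)$. It has no atom except possibly at $0$. For $\bc\in[0,1]^N$, put
\[
\Pi(q):=\prod_{n=1}^N\max\{q,c_n\},\qquad S(\bc):=\int(1-\Pi)\,d\mu-\sum_{n=1}^N(1-c_n).
\]
Take any single-round mechanism, condition on $\omega$, and let $c_n$ be the probability that buyer $n$ stays out. The probability that he enters with $x_n\ge q$ is at most $1-\max\{q,c_n\}$. By independence, some entrant has quantile at least $q$ with probability at most $1-\Pi(q)$. So \eqref{eq:account} is at most $S(\bc)$. It suffices to prove $W_T>S(\bc)$ for a maximizer $\bc$ of $S$.

Order the cutoffs as $c_1\le\dots\le c_N=:p$, and let $u=\prod_nc_n$. We have $\partial S/\partial c_n=1-\Phi_n$, where
\[
\Phi_n=\int_{[0,c_n]}\prod_{j\ne n}\max\{q,c_j\}\,d\mu(q).
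\]
Thus $\Phi_n\le1$ if $c_n>0$, and $\Phi_n\ge1$ if $c_n<1$. If all cutoffs were $1$, we would have $\Phi_n=V>1$. Hence $c_1<1$ and $\Phi_1=h^+(c_1)\prod_{j>1}c_j\ge1$. It follows that $p>0$ and $h(c_1)\ge1$. In particular, $d\mu\ge\theta\,dq$ on $[c_1,1]$.

If all cutoffs equal $p$, then $S(\bc)\le W_1<W_T$ by Theorem \ref{thm:sym}. So assume they do not. Let $\bar c$ be the largest cutoff below $p$, and put
\[
\rho:=u/p^N\in[0,1),\qquad k:=p^{1-N}\ge1,\qquad H:=h(p)\in[1,V].
\]
The function $I(s)=\int_{[0,s]}\Pi\,d\mu$ satisfies $I(c_n)=c_n\Phi_n$. Therefore $I(p)\le p$ and $I(\bar c)\ge\bar c$. Since $\Pi\ge u$, we also have $I(p)\ge uH$. These facts give
\begin{equation}\label{eq:foc}
\rho H\le k\qquad\text{and}\qquad\theta\int_{\bar c}^p\Pi(q)\,dq\le p-\bar c .
\end{equation}
Both mechanisms will be compared with
\[
B:=\int_{u^{1/N}}^1h\,dq^N=\int\big(1-\max\{q^N,u\}\big)\,d\mu(q).
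\]
The two expressions agree because $u^{1/N}\ge c_1$.

\paragraph{Step 2: A lower bound on the single-round cost.}
I claim that
\begin{equation}\label{eq:single}
B-S(\bc)\ge N(1-p)+p(1-\rho)+(1-\rho)^2(N-1)\frac{\theta p^{N+1}}{2(N+1)}.
\end{equation}
The function $\Pi(q)-\max\{q^N,u\}$ is nonnegative and vanishes outside $[c_1,p]$. Hence
\begin{equation}\label{eq:single1}
B-S(\bc)\ge N(1-p)+\sum_n(p-c_n)+\theta\int_0^p\big(\Pi(q)-\max\{q^N,u\}\big)dq .
\end{equation}
To compare $\bc$ with the cutoffs $(\rho p,p,\dots,p)$, define for $s\in[0,p]$
\[
\begin{split}
\Delta(s):={}&\sum_n\big(p-\max\{c_n,s\}\big)+\theta\int_0^p\Pi(\max\{q,s\})\,dq\\
&-p\left[1-\frac{\Pi(s)}{p^N}\right]-\frac{\theta p^{N+1}}2\left[1+\frac{\Pi(s)^2}{p^{2N}}\right].
\end{split}
\]
This function is continuous and piecewise polynomial, and $\Delta(p)=0$. Let $\nu(s)$ be the number of cutoffs below $s$. Away from the cutoffs, $s\Pi'=\nu\Pi$, so
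\[
\Delta'=-\nu+\theta s\Pi'+k\Pi'-\theta k\Pi\Pi'=-\nu\,(1-\theta\Pi)\left(1-\frac{k\Pi}s\right).
\]
Where $\nu\ge1$, the ratio $\Pi(s)/s$ is nondecreasing and at most $1/k$. So the last factor is nonnegative and nonincreasing there. The factor $1-\theta\Pi$ is nonincreasing, and by \eqref{eq:foc} its integral over $(\bar c,p)$ is nonnegative. It is therefore nonnegative on $[0,\bar c]$, and so $-\Delta'\ge0$ on that interval.

On $(\bar c,p)$, $\nu$ is a positive constant. By Chebyshev's integral inequality, the mean of a product of two nonincreasing functions is at least the product of their means. Both means are nonnegative here, so $\int_{\bar c}^p(-\Delta')\,ds\ge0$. We conclude that $\Delta(0)\ge0$.

Since $\Pi(0)=\rho p^N$, inequality \eqref{eq:single1} now yields
\[
B-S(\bc)\ge N(1-p)+p(1-\rho)+\theta p^{N+1}m(\rho),
\]
where
\[
m(\rho):=\frac{1+\rho^2}2-\int_0^1\max\{q^N,\rho\}\,dq=\int_\rho^1\big(t^{1/N}-t\big)\,dt .
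\]
Substitute $t=\rho+(1-\rho)z$ in the last integral. The integrand is concave and vanishes at $1$, so $t^{1/N}-t\ge(1-\rho)(z^{1/N}-z)$. Hence $m(\rho)\ge(1-\rho)^2m(0)$. As $m(0)=(N-1)/[2(N+1)]$, this proves \eqref{eq:single}.

\paragraph{Step 3: A recurring auction with the same probability of sale.}
Let $1=z_0\ge\dots\ge z_{T-1}=0$ attain $d_{T-1}$ in Lemma \ref{lem:reference}, and put
\[
X=\sum_{s=1}^{T-1}g(z_{s-1},z_s),\qquad Y=\sum_{s=1}^{T-1}s\,(z_{s-1}-z_s).
\]
Then
\begin{equation}\label{eq:XY}
1+X+\eta Y=\eta+d_{T-1}=y_T^{1-N}.
\end{equation}
Let $y=\min\{p,y_T\}>0$, and define thresholds by
\[
q_t^N=u_t:=\rho p^N+(1-\rho)y^Nz_{t-1},\qquad t=1,\dots,T.
\]
They satisfy $q_1\le p$ and $u_T=u$. Rearranging \eqref{eq:W},
\begin{equation}\label{eq:three}
\begin{split}
B-W(\bq)={}&N(1-q_1)+\sum_{t=2}^T\big[u_{t-1}-u_t+\delta^{t-1}g(u_{t-1},u_t)\big]\\
&+\sum_{t=2}^T(1-\delta^{t-1})\int_{q_t}^{q_{t-1}}(h-1)\,dq^N .
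\end{split}
\end{equation}
I bound the three terms in turn.

For the first term, note that $N(p-q)=k[p^N-q^N+g(p^N,q^N)]$ for every $q\le p$. Apply this identity to $q_1$ and to $y$, and use Lemma \ref{lem:compress} with $a=z=p^N$ and $b=y^N$. This gives
\[
N(p-q_1)\le(1-\rho)(p-ky^N)+(1-\rho)^2\big[N(p-y)-(p-ky^N)\big],
\]
that is,
\begin{equation}\label{eq:t1}
N(1-q_1)\le N(1-p)+\rho(1-\rho)(p-ky^N)+(1-\rho)^2N(p-y).
\end{equation}

By Lemma \ref{lem:compress} with $z=p^N$, and by homogeneity, the second term is at most
\begin{equation}\label{eq:t2}
(1-\rho)y^N+(1-\rho)^2y^NX .
\end{equation}

In the third term, $h<H$ below $q_1$, and the mass $u_1-u_T=(1-\rho)y^N$ is positive. The term is therefore strictly less than
\[
(1-\rho)y^N(H-1)\sum_{s=1}^{T-1}(1-\delta^s)(z_{s-1}-z_s).
\]
By Jensen's inequality, the sum is at most $1-\delta^Y$. Patience gives $\ln(1/\delta)\le\eta/V\le\eta/H$, so $1-\delta^Y\le1-e^{-\eta Y/H}$. By \eqref{eq:foc}, Lemma \ref{lem:delay} applies with $D=\eta Y$. The third term is thus strictly less than
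\begin{equation}\label{eq:t3}
(1-\rho)y^N\big[(1-\rho)\eta Y+\rho(k-1)\big].
\end{equation}

\paragraph{Step 4: The comparison.}
Add \eqref{eq:t1}, \eqref{eq:t2}, and \eqref{eq:t3}. The terms in $k$ cancel, leaving
\[
B-W(\bq)<N(1-p)+p(1-\rho)+(1-\rho)^2\big[N(p-y)-p+y^N(1+X+\eta Y)\big].
\]
By \eqref{eq:XY} and $y\le y_T$, we have $y^N(1+X+\eta Y)\le y$. The bracket is therefore at most $(N-1)(p-y)$, and
\[
B-W(\bq)<N(1-p)+p(1-\rho)+(1-\rho)^2(N-1)\max\{p-y_T,0\}.
\]
If $\gamma\le\gamma^*$, then by \eqref{eq:equiv} the right side is at most the right side of \eqref{eq:single}. Hence $W_T\ge W(\bq)>S(\bc)$. Theorem \ref{thm:sym} supplies a recurring auction that attains $W_T$, which proves (i).

\paragraph{Step 5: Sharpness.}
Suppose $\gamma>\gamma^*$. By \eqref{eq:equiv}, there is $p\in(0,1]$ with
\[
L:=N-(N-1)\left[p-\frac{\theta p^{N+1}}{2(N+1)}\right]<d_T .
\]
For large $V$, take $h(q)=V-\theta(1-q)>0$ and $\delta=e^{-\eta/V}$. This $h$ arises from uniform values with $\overline v=v_s+KV$, on an interval of length $K\theta$ for efficiency and $K\theta/2$ for profit. The environment is $\gamma$-dispersed and $\eta$-patient. Let $B_0=\int_0^1h\,dq^N$.

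Consider the cutoffs $\bc=(0,p,\dots,p)$. The seller refunds $K$ to each entrant and runs a second-price auction with personal reserve prices $F^{-1}(c_n)$, discarding bids below the bidder's own reserve. Entering exactly when $x_n\ge c_n$ and bidding truthfully is an equilibrium, and the lowest types get zero. By Lemma \ref{lem:account}, its payoff is
\[
S(\bc)=B_0-1-(N-1)(1-p)-\theta\int_0^p\big(qp^{N-1}-q^N\big)dq=B_0-L .
\]

For any thresholds,
\[
B_0-W(\bq)=\int_0^{q_T}h\,dq^N+\sum_{t=1}^T\left[(1-\delta^{t-1})\int_{q_t}^{q_{t-1}}h\,dq^N+\delta^{t-1}Nq_{t-1}^{N-1}(q_{t-1}-q_t)\right],
\]
and all terms are nonnegative. Suppose that $B_0-W_T\le L$ along a sequence $V\to\infty$. Pass to a subsequence along which optimal thresholds converge. Since $(V-\theta)q_T^N\le L$, their limit has $q_T=0$. Also $\delta\to1$, and $(1-\delta^{t-1})h\to\eta(t-1)$ uniformly. The sum therefore converges to $C(\boldsymbol z)$, where $z_t$ is the limit of $q_t^N$. By Lemma \ref{lem:reference}, $C(\boldsymbol z)\ge d_T>L$, a contradiction. Thus $S(\bc)>W_T$ for all large $V$, and Theorem \ref{thm:sym} gives (ii).
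\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:long}}]
The value $W_T$ is continuous in $\delta$ on $(0,1]$. For a mechanism lasting at most $N$ periods, \eqref{eq:account} is at most $\E Z+N(1-\delta^{N-1})$, where
\[
Z:=\sum_n\big[h^+(x_n)\one\{n\text{ wins}\}-\one\{n\text{ enters}\}\big].
\]
It is therefore enough to establish strict gaps at $\delta=1$, with the gap in (i) uniform over mechanisms. At $\delta=1$,
\begin{equation}\label{eq:patient}
W(\bq)=\int_{q_T}^1(h-1)\,dq^N-\sum_{t=1}^Tg(q_{t-1}^N,q_t^N).
\end{equation}

\emph{Part (i).} Let $1-\pi$ be the smallest quantile at which $h\ge1$, so $\pi>0$. Put $Z^*=\max\{h(\max_nx_n)-1,0\}$, and take $q_t=1-\pi t/T$. The sum in \eqref{eq:patient} is at most the expected number of pairs of buyers lying in the same interval $(q_t,q_{t-1}]$. Hence
\begin{equation}\label{eq:fb}
\E Z^*-W_T\le\binom N2\frac{\pi^2}T<\frac{\pi^2}{128N^3\max\{N,\gamma\}}.
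\end{equation}

Now take an $(N-1)$-period mechanism and condition on $\omega$. Let $\epsilon=\pi/(4N)$ and $\kappa=\epsilon/N$. Call a buyer \emph{high} if $x_n\ge1-\epsilon$ and \emph{low} if $x_n\le1-2\epsilon$. Any given group of buyers is entirely low with probability at least $1/2$. We always have $Z^*-Z\ge0$, and we have two stronger bounds.
\begin{enumerate}
\item[(a)] If two or more buyers enter, then $Z^*-Z\ge1$.
\item[(b)] If buyer $n$ is high, all others are low, and $n$ is not the sole entrant, then $Z^*-Z\ge\min\{1,\epsilon/\gamma\}$.
\end{enumerate}
For (b), either (a) applies, or at most one buyer enters and he is low. In the latter case $Z\le h(1-2\epsilon)-1$, because $h(1-2\epsilon)\ge1$, while $Z^*\ge h(1-\epsilon)-1$.

Each $\tau_n$ takes one of $N$ values. So there is $\hat t_n\in\{1,\dots,N-1,\infty\}$ such that the event $A_n=\{n\text{ is high},\ \tau_n=\hat t_n\}$ has probability at least $\kappa$.

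If some $\hat t_n=\infty$, then (b) applies when $A_n$ occurs and all others are low. This has probability at least $\kappa/2$.

Otherwise, $\hat t_n=\hat t_m=t$ for two distinct buyers $n$ and $m$. Split the event that the other $N-2$ buyers are all low into $G_1$, where one of them has $\tau_j<t$, and the remainder $G_2$. One of the two has probability at least $1/4$. If it is $G_1$, then (b) applies on $A_n\cap G_1\cap\{m\text{ is low}\}$, which has probability at least $\kappa/8$. If it is $G_2$, then (a) applies on $A_n\cap A_m\cap G_2$, which has probability at least $\kappa^2/4$.

In every case,
\[
\E[Z^*-Z\mid\omega]\ge\frac\kappa8\min\left\{\kappa,\frac\epsilon\gamma\right\}=\frac{\pi^2}{128N^3\max\{N,\gamma\}}.
\]
Averaging over $\omega$ and comparing with \eqref{eq:fb} proves (i).

\emph{Part (ii).} For small $\pi>0$, take $h(q)=1+(q-1+\pi)/\gamma$, which again arises from uniform values. In period $n$, offer the item, if unsold, to buyer $n$ alone at the price $F^{-1}(1-\pi)-K$. He enters and buys exactly when $x_n\ge1-\pi$. By Lemma \ref{lem:account}, the payoff is continuous in $\delta$, and at $\delta=1$ it is at least
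\[
N(1-\pi)^{N-1}\frac{\pi^2}{2\gamma}=\frac{N\pi^2}{2\gamma}-O(\pi^3).
\]

Let $\bq$ maximize $W$ at $\delta=1$, and put $s=1-q_T$. By \eqref{eq:last}, $s<\pi$. The integral in \eqref{eq:patient} is at most $N[\pi^2-(\pi-s)^2]/(2\gamma)$. The sum is at least the probability that buyers 1 and 2 lie in the same interval while all others lie below $1-\pi$. By the Cauchy--Schwarz inequality, this probability is at least $(1-\pi)^{N-2}s^2/T$. Since $\max\{s,\pi-s\}\ge\pi/2$,
\[
W_T\le\frac{N\pi^2}{2\gamma}-\frac{\pi^2}4\min\left\{\frac N{2\gamma},\frac{(1-\pi)^{N-2}}T\right\}.
\]
For small $\pi$, this is strictly below the payoff of the sequential offers. Theorem \ref{thm:sym} and continuity in $\delta$ complete the proof.
\end{proof}

\end{document}
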